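# The Multiplicative and Koszul Structure of the Equivariant Tower Over Isometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ullman constructed a tower of $G$-spectra from the space of isometries $V_0\to V_1$ between unitary representations down to the sphere, and identified its layers with Thom spectra over Grassmannians. We strengthen this result in two ways. Firstly, the dual of the tower is a filtered ring spectrum. Secondly, over any commutative ring $G$-spectrum, a decomposition of the first layer into $\dim V_0$ invertible modules extends to a decomposition of the entire tower as a tensor product of two-stage towers. The compact Lie group $G$ is arbitrary and no orientation is assumed. In $K$-theory this proves Ullman's Koszul conjecture, apart from its criterion for the differentials to vanish. That criterion holds exactly for topologically cyclic groups, and we find the correct one in general. Finally, we determine the possible lengths of the higher differentials for connected groups.

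# Chapter 1. Introduction

## 1.1 Motivation – Ullman's Tower

Let $G$ be a compact Lie group, and let $V_0$ and $V_1$ be unitary representations with $1\leqslant n:=\dim V_0\leqslant\dim V_1$. Write $\mathcal L$ for the $G$-space of linear isometries $V_0\to V_1$. Let $T$ be the tautological bundle over the Grassmannian $G_k(V_0)$, and let $s(T)$ be its bundle of selfadjoint endomorphisms.

Miller [M] split $\mathcal L_+$ stably into Thom spaces when $G$ is trivial. Equivariant and global refinements are given in [Cr] and [Sch]. These splittings begin with an inclusion of $V_0$ in $V_1$. When there is none, one has the following substitute.

**Theorem 1.1.1** (Ullman [U1, Theorem 4.1.1], [U2, Theorem 1]). *There is a tower of finite $G$-spectra $\mathcal L_+=X_n\to\dots\to X_0=S^0$ with cofibre sequences*
$$Y_k\xrightarrow{\phi_k}X_k\longrightarrow X_{k-1}\xrightarrow{\delta_k}\Sigma Y_k,\qquad Y_k=G_k(V_0)^{\operatorname{Hom}(T,V_1-V_0)\oplus s(T)}.$$

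For Miller's splitting, Kitchloo [K] showed that the complex oriented cohomology of the $k$th summand is a $k$th exterior power. Strickland [St] extended this to unitary bundles, using the multiplicativity of Miller's filtration.

For the tower, Ullman computed the effect of the bottom map $\delta_1$ in $K$-theory in terms of residues ([U1, §8.2], [U2]). He conjectured [U1, Conjectures 1.2.6 and 8.3.2] that the groups $\tilde K_G^*(Y_k)$ and the maps $(\delta_k\phi_{k-1})^*$ form the Koszul complex of this residue map. He further conjectured that the differentials vanish precisely when $V_0$ is a subrepresentation of $V_1$, and that $K_G^*(\mathcal L)$ is then an exterior algebra. We know of no earlier calculation of the general tower above its first layer.

## 1.2 How to Strengthen the Tower

Let $D_k:=X_k^\vee$ be the Spanier–Whitehead dual, with $D_k=D_n$ for $k>n$. This is a filtered $G$-spectrum $D$ with layers $\operatorname{gr}_kD=Y_k^\vee$. For any $E$ we have $E\wedge D_k=F(X_k,E)$.

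**Theorem 1.2.1.** *There is a product of filtered $G$-spectra $D\otimes D\to D$, and so in particular there are compatible pairings $D_k\wedge D_l\to D_{k+l}$. It is associative, commutative and unital up to filtered homotopy. The unit is $D_0=S^0$, and the product on $D_n$ is dual to the diagonal of $\mathcal L$.*

**Definition 1.2.2.** Let $E$ be a commutative ring $G$-spectrum and $\rho:M\to E$ a map of $E$-modules. Let $\operatorname{Kos}(\rho)$ be the filtered module which is $E$ in filtration $0$ and the cofibre of $\rho$ in all positive filtrations. A *Koszul tower of length $n$* is a filtered module
$$\operatorname{Kos}(\rho_1,\dots,\rho_n):=\operatorname{Kos}(\rho_1)\otimes_E\dots\otimes_E\operatorname{Kos}(\rho_n)$$
in which the source of each $\rho_i$ is an invertible $E$-module.

The first layer of such a tower is a sum of $n$ invertible modules. Our main result says that this evident necessary condition is also sufficient.

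**Theorem 1.2.3.** *Let $E$ be any commutative ring $G$-spectrum. Suppose that*
$$E\wedge\operatorname{gr}_1D\simeq\Sigma M_1\vee\dots\vee\Sigma M_n$$
*with each $M_i$ an invertible $E$-module. Let $\rho_i:M_i\to E$ be the components of the attaching map of this layer. Then multiplication gives an equivalence of filtered $E$-modules*
$$\operatorname{Kos}(\rho_1,\dots,\rho_n)\xrightarrow{\ \simeq\ }E\wedge D.$$

Thus the bottom map determines every stage and every attaching map. The hypothesis always holds in $K$-theory. To state the outcome, define monic polynomials over the representation ring by
$$f_i(z):=\sum_k(-1)^k[\Lambda^kV_i]\,z^{\dim V_i-k}\in R(G)[z].$$
For $h\in R(G)[z]$, let $\operatorname{Res}(h/f_0)$ be the coefficient of $z^{n-1}$ in the remainder of $h$ modulo $f_0$.

**Theorem 1.2.4.** *Write $f_1\equiv\rho_1+\rho_2z+\dots+\rho_nz^{n-1}$ modulo $f_0$.*

1. *There is an equivalence $KU_G\wedge D\simeq\operatorname{Kos}(\rho_1,\dots,\rho_n)$. In particular*
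$$\tilde K_G^{k}(Y_k)\cong\Lambda^k_{R(G)}\big(R(G)[z]/f_0\big),\qquad \tilde K_G^{k+1}(Y_k)=0,$$
*and the maps $(\delta_k\phi_{k-1})^*$ are the Koszul differentials of $h\mapsto\operatorname{Res}(hf_1/f_0)$.*
2. *The following are equivalent: these differentials vanish; $KU_G\wedge D$ splits into its layers; $f_0$ divides $f_1$; every element of $G$ fixes a point of $\mathcal L$. In this case $K_G^*(\mathcal L)$ is an exterior algebra over $R(G)$ on $n$ odd generators, with $k$th exterior power isomorphic to $\tilde K_G^*(Y_k)$.*
3. *The conditions in (2) hold if $V_0$ is a subrepresentation of $V_1$. The converse holds for all $V_0$ and $V_1$ if and only if $G$ is topologically cyclic.*

The tower therefore gives a spectral sequence which starts at this Koszul complex and converges to $K_G^*(\mathcal L)$. Its differential $d^r$ lowers filtration by $r$. Koszul complexes are familiar in this subject from Hodgkin's spectral sequence [Hod]; the point of (1) is to identify Ullman's tower with one. It is natural to ask whether the Koszul homology is the final answer.

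**Theorem 1.2.5.** *Let $r\geqslant2$ and let $p$ be a prime.*

1. *For every $G$, the differential $d^r$ vanishes rationally.*
2. *If $G$ is connected or abelian, then $d^r$ vanishes $p$-locally unless $r\equiv1\pmod{2p-2}$.*
3. *If $r\equiv1\pmod{2p-2}$, then there are representations $V_0$ and $V_1$ of a torus for which $d^r$ is nonzero $p$-locally.*

We do not decide whether (2) holds for all groups. We also do not treat Ullman's other conjecture [U1, Conjecture 1.2.5], on splitting the tower over the sphere.

## 1.3 Chapter Layouts

Chapter 2 gives a new model for the dual tower, in which the product is addition of positive semidefinite operators. Two ideas there are borrowed. Filtering by means of a selfadjoint multiplier was suggested by the theory of quadratic maps in [AL]. Multiplying Alexander duals by restricting supports to a diagonal is in the spirit of [Co].

Chapter 3 proves Theorem 1.2.3. We compute the product on the layers by localization at a torus, and remove all orientation hypotheses using the nilpotence theorem. Chapter 4 proves Theorem 1.2.4. Chapter 5 proves Theorem 1.2.5; the summand used for part (3) is modelled on Hochster's formula [Hoc].

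## 1.4 Conventions

We work in the symmetric monoidal stable $\infty$-category of genuine $G$-spectra, and we suppress $\Sigma^\infty$. A commutative ring $G$-spectrum is a commutative algebra in this category. Filtered objects are sequences indexed by $k\geqslant0$, with Day convolution as their tensor product. The functor $\operatorname{gr}$ is monoidal and detects equivalences. The geometric fixed point functors $\Phi^H$, for closed $H\leqslant G$, are monoidal and jointly detect equivalences.

We write $Z_\infty$ for the one-point compactification of $Z$, and we put
$$W:=\operatorname{Hom}(V_0,V_1),\qquad s:=s(V_0).$$
The norm on $W$ is the operator norm.

# Chapter 2. Building the Product

## 2.1 The Standard Theory of Supports

For a $G$-space $Y$ and a closed invariant subset $Z$, let $Y|Z$ denote the cofibre of $(Y\setminus Z)_+\to Y_+$. A map $\varphi:Y\to Y'$ with $\varphi^{-1}Z'\subseteq Z$ induces a map $Y|Z\to Y'|Z'$. Excision for open sets gives
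$$(Y|Z)\wedge(Y'|Z')\simeq(Y\times Y')|(Z\times Z').$$

Let $Z$ be a closed invariant semialgebraic subset of a representation $V$. Every fixed set of $Z_\infty$ is a compact polyhedron, so $Z_\infty$ is a $G$-ENR by Jaworowski's criterion [tD, §5.2]. Apply equivariant Alexander duality [LMS, III.4.1] to the pair $(Z_\infty,\infty)$ in $S^V\subset V\oplus\mathbb R$. This gives
$$V|Z\simeq S^V\wedge(Z_\infty)^\vee.\tag{2.1}$$
The pairing is induced by subtraction of vectors, so (2.1) is natural for inclusions of closed subsets.

Finally, let $i:V\to V'$ be an equivariant linear injection, and let $Z\subseteq Y\times V$ be closed and invariant. Choosing an invariant complement to $iV$ gives
$$S^{-V}\wedge\big((Y\times V)|Z\big)\simeq S^{-V'}\wedge\big((Y\times V')|iZ\big).\tag{2.2}$$
This is natural in $(Y,Z)$. The complements form an affine space, so (2.2) is independent of the choice up to natural homotopy. It is compatible with composites and products of injections.

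## 2.2 A New Model for the Tower

We recall the construction of $X_k$ from [U1, §§4.1–4.2]. For $\alpha\in s$ and $k<n$, let $c_k(\alpha)$ be the $(n-k)$th smallest eigenvalue of $\alpha$, counted with multiplicity. Put
$$\lambda_k(\alpha):=\max(\alpha-c_k(\alpha),0),\qquad P_k(\alpha):=\operatorname{Im}\lambda_k(\alpha),$$
and put $P_n(\alpha):=V_0$. Then $X_k=S^{-s}\wedge(\tilde X_k')_\infty$, where
$$\tilde X_k':=\{(\alpha,\theta):\alpha\in s,\ \theta:P_k(\alpha)\to V_1\text{ an isometry}\}.$$
The maps of the tower restrict $\theta$. For $k<n$, the map $(\alpha,\theta)\mapsto(\alpha,-\theta\lambda_k(\alpha))$ is a homeomorphism onto the closed semialgebraic set
$$\{(\alpha,\beta)\in s\times W:\beta^\dagger\beta=\lambda_k(\alpha)^2\}$$
by [U1, Proposition 4.2.4 and Lemma 4.2.6].

We first replace the maps of the tower by inclusions.

**Definition 2.2.1.** Let $A_k$ be the set of $(\alpha,\gamma)\in s\times W$ such that $\|\gamma\|\leqslant1$ and $\gamma$ is isometric on $P_k(\alpha)$.

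For $k<n$ the last condition reads $(1-\gamma^\dagger\gamma)\lambda_k(\alpha)=0$. Hence $A_0\supseteq\dots\supseteq A_n=s\times\mathcal L$ are closed invariant semialgebraic sets.

**Lemma 2.2.2.** *Restricting $\gamma$ to $P_k(\alpha)$ gives an equivalence of towers $(A_k)_\infty\to(\tilde X_k')_\infty$.*

*Proof.* For $k=n$ the map is the identity. For $k<n$ it is $(\alpha,\gamma)\mapsto(\alpha,-\gamma\lambda_k(\alpha))$, which is continuous. It is proper because $A_k$ is proper over $s$. The maps commute strictly with those of the two towers.

Pass to $H$-fixed points. The fibre over $(\alpha,\theta)$ is the set of $H$-equivariant extensions of $\theta$ of norm at most one. This set is compact and convex, and contains the extension by zero. The fibre over $\infty$ is a point. A map of compact polyhedra with contractible, locally contractible fibres is a weak equivalence [Sm]. Thus our map is an equivalence on all fixed sets. ∎

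**Definition 2.2.3.** For $k\geqslant0$, let $C_k\subseteq s$ be the set of positive semidefinite operators of rank at most $k$. Put
$$B_k:=\{(\alpha,\gamma)\in C_k\times W:\|\gamma\|\leqslant1\text{ and }(1-\gamma^\dagger\gamma)\alpha=0\},\qquad N_k:=(C_k\times W)|B_k.$$

The last condition says that $\gamma$ is isometric on $\operatorname{Im}\alpha$. The inclusions $C_k\subseteq C_{k+1}$ make $N$ a filtered object.

**Proposition 2.2.4.** *There is an equivalence of filtered $G$-spectra $D\simeq S^{-W}\wedge N$.*

*Proof.* Lemma 2.2.2 and (2.1) give $S^W\wedge D_k\simeq(s\times W)|A_k$, naturally in $k$. If $\alpha\in C_k$ then $\operatorname{Im}\alpha\subseteq P_k(\alpha)$, with equality when $k<n$. Inclusion therefore induces maps
$$N_k\longrightarrow(s\times W)|A_k,$$
which are strictly compatible as $k$ varies. We show that they are equivalences.

For $k<n$ we have $B_k=A_k\cap(C_k\times W)$. The homotopy $\alpha\mapsto(1-t)\alpha+t\lambda_k(\alpha)$ is a deformation retraction of $s$ onto $C_k$, and it does not change $P_k(\alpha)$. Keeping $\gamma$ fixed, it gives a deformation retraction of pairs.

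For $k=n$ use the homotopy $\alpha\mapsto(1-t)\alpha+t$. If $(\alpha,\gamma)\in(C_n\times W)\setminus B_n$ then $\gamma\notin\mathcal L$, and $(1-t)\alpha+t$ is invertible for $t>0$. Thus the homotopy preserves the complement of $B_n$. It also preserves the complement of $A_n$, and it retracts both pairs onto $\{1\}\times(W,W\setminus\mathcal L)$. ∎

## 2.3 The Product

*Proof of Theorem 1.2.1.* For $j\geqslant1$ let $\Delta:W\to W^j$ be the diagonal, and put $N_k^{(j)}:=(C_k\times W^j)|\Delta B_k$. By (2.2) we have $S^{-jW}\wedge N^{(j)}\simeq D$. Consider the map
$$\big((\alpha_1,\gamma_1),\dots,(\alpha_j,\gamma_j)\big)\longmapsto(\alpha_1+\dots+\alpha_j,\gamma_1,\dots,\gamma_j).$$
Rank is subadditive. Since the $\alpha_i$ are positive semidefinite, the image of their sum contains each $\operatorname{Im}\alpha_i$. Hence the preimage of $\Delta B_{k_1+\dots+k_j}$ lies in $B_{k_1}\times\dots\times B_{k_j}$. We obtain maps
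$$N_{k_1}\wedge\dots\wedge N_{k_j}\longrightarrow N^{(j)}_{k_1+\dots+k_j},$$
natural in all the indices. Desuspending by $jW$ gives $\mu_j:D^{\otimes j}\to D$.

The compatibility of (2.2) with composites and products identifies both $\mu_2(\mu_2\otimes1)$ and $\mu_2(1\otimes\mu_2)$ with $\mu_3$. Commutativity follows from (2.2) in the same way, because the swap of $W^2$ satisfies $\text{swap}\circ\Delta=\Delta$.

For the unit, note that $C_0=\{0\}$ and $B_0$ is the unit ball of $W$. The maps
$$(\gamma',(\alpha,\gamma))\longmapsto(\gamma'-t\gamma,(\alpha,\gamma)),\qquad 0\leqslant t\leqslant1,$$
give a homotopy of maps $N_0\wedge N_k\to(W|0)\wedge N_k$, natural in $k$. At $t=0$ this is the unit identification. At $t=1$ it is the product, read through (2.2) with the complement $W\oplus0$.

Finally, under the retraction used above for $k=n$, the top product becomes $W^2|(\mathcal L\times\mathcal L)\to W^2|\Delta\mathcal L$. By (2.1) this is dual to the diagonal of $\mathcal L$. ∎

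Everything in this chapter is equivariant for $U(V_0)\times U(V_1)$. In particular, it is compatible with change of group.

# Chapter 3. The Koszul Decomposition

## 3.1 The Cells of the Layers

The tangent bundle of $G_k(V_0)$ is $\operatorname{Hom}(T,T^\perp)$, and $\operatorname{Hom}(T,T)\cong2s(T)$. Theorem 1.1.1 and Atiyah duality therefore give
$$\operatorname{gr}_kD\simeq G_k(V_0)^{s(T)-\operatorname{Hom}(T,V_1)}.\tag{3.1}$$

**Lemma 3.1.1.** *For closed $H\leqslant G$, the module $MU_*\Phi^H\operatorname{gr}_1D$ is free. Its rank is $n$ if and only if $V_0|_H$ is a sum of one-dimensional representations.*

*Proof.* The $H$-fixed set of the projective space $PV_0$ is the disjoint union of the spaces $PV_0^\chi$. Here $\chi$ runs over the homomorphisms $H\to U(1)$, and $V_0^\chi$ is the $\chi$-isotypic part. By (3.1), $\Phi^H\operatorname{gr}_1D$ is the suspension of the Thom spectrum of a virtual complex bundle over this union. Its $MU$-homology is free of rank $\sum_\chi\dim V_0^\chi$. ∎

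For the rest of this section and the next, suppose that $V_0|_H=L_1\oplus\dots\oplus L_n$ is a sum of lines. Let $\mathbb T=U(1)^n$ act by scaling the lines $L_j$ separately, and let it act trivially on $V_1$. We regard $D$ as a filtered $(H\times\mathbb T)$-spectrum, and define $\mathbb T$-spectra
$$Z_k:=\Phi^H\operatorname{gr}_kD.$$

**Lemma 3.1.2.** *The filtered spectrum $\Phi^{H\times\mathbb T}D$ is the skeletal filtration of $[0,\infty]^{\wedge n}$, where $[0,\infty]$ is based at $\infty$. Each $\Phi^{\mathbb T}Z_k$ is a wedge of $k$-spheres, and there is an isomorphism of rings*
$$\bigoplus_kH_k(\Phi^{\mathbb T}Z_k)\cong\Lambda^*(\mathbb Z^n).$$

*Proof.* We have $W^{\mathbb T}=0$. The fixed set $C_k'$ of $C_k$ consists of the vectors in $[0,\infty)^n$ with at most $k$ nonzero entries, and the fixed set of $B_k$ is the origin. Proposition 2.2.4 gives $\Phi^{H\times\mathbb T}D_k=C_k'|0$.

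The complement of $0$ in $(C_k')_\infty$ contracts radially to $\infty$. Thus $C'_k|0\simeq(C_k')_\infty$, which is the $k$-skeleton of $[0,\infty]^{\wedge n}$. This identification respects addition.

There is one $k$-cell for each $k$-element subset $J\subseteq\{1,\dots,n\}$. If $J$ and $J'$ are disjoint, addition maps the product of their cells homeomorphically to the cell of $J\cup J'$, with the usual shuffle sign. Otherwise it maps the product into a lower skeleton. ∎

**Lemma 3.1.3.** *There are virtual complex representations $\xi_1,\dots,\xi_n$ of $\mathbb T$, with no trivial summands, such that $Z_k$ has a finite filtration with quotients*
$$S^{k+\xi_J},\qquad |J|=k,\qquad \xi_J:=\sum_{j\in J}\xi_j.$$

*Proof.* Filter (3.1) by the Schubert cells of the flag $L_1\subset L_1\oplus L_2\subset\cdots$. The cell centred at $L_J=\bigoplus_{j\in J}L_j$ is the representation
$$\bigoplus_{j\in J}\ \bigoplus_{i<j,\ i\notin J}\operatorname{Hom}(L_j,L_i).$$
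Equivariant bundles over a representation are trivial, and
$$s(L_J)\cong\mathbb R^k\oplus\bigoplus_{i<j,\ i,j\in J}\operatorname{Hom}(L_j,L_i).$$
Adding these and subtracting $\operatorname{Hom}(L_J,V_1)$, we see that the corresponding quotient of (3.1) is the sphere of
$$\sum_{j\in J}\Big(\mathbb R+\sum_{i<j}\operatorname{Hom}(L_j,L_i)-\operatorname{Hom}(L_j,V_1)\Big).$$
Take $\xi_j$ to be the $H$-fixed part of $\sum_{i<j}\operatorname{Hom}(L_j,L_i)-\operatorname{Hom}(L_j,V_1)$. ∎

## 3.2 The Layers as Exterior Powers

The additivity of $\xi_J$ in $J$ is enough to compute the product.

**Proposition 3.2.1.** *If $V_0|_H$ is a sum of lines, then $MU_*\Phi^H\operatorname{gr}D$ is an exterior algebra over $MU_*$ on $n$ odd-dimensional generators in $MU_*\Phi^H\operatorname{gr}_1D$.*

*Proof.* Let $\mathcal E=F(E\mathbb T_+,MU)$, and let $\mathcal R=\pi_*^{\mathbb T}\mathcal E=MU^{-*}(B\mathbb T)$. This is an evenly graded domain, in which the Euler classes of nontrivial characters are nonzero. Inverting those classes gives $\mathcal R':=\pi_*\Phi^{\mathbb T}\mathcal E$. In particular $\mathcal R\subseteq\mathcal R'$, and each $\xi_J$ has an Euler class $e(\xi_J)=\prod_{j\in J}e(\xi_j)$ which is a unit in $\mathcal R'$.

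Put $\Pi_k:=\pi_*^{\mathbb T}(\mathcal E\wedge Z_k)$. By Lemma 3.1.2, passage to geometric fixed points is a map of algebras
$$\ell:\bigoplus_k\Pi_k\longrightarrow\mathcal R'\otimes\Lambda^*(\mathbb Z^n).$$

All the spheres in Lemma 3.1.3 have dimension congruent to $k$ modulo $2$. Hence $\mathcal E\wedge Z_k$ is a free $\mathcal E$-module, and $\Pi_k$ has a basis $\{u_J\}$ lifting the Thom classes of these spheres. The same filtration has quotients $S^k$ after applying $\Phi^{\mathbb T}$. It therefore provides a $\mathbb Z$-basis $\{a_J\}$ of $\Lambda^k(\mathbb Z^n)$ with
$$\ell(u_J)=\pm e(\xi_J)^{-1}a_J+(\text{a combination of earlier }a_{J'}).$$
Thus $\ell$ is injective. Each $j$ lies in $b:=\binom{n-1}{k-1}$ of the sets $J$. Computing with any $\mathbb Z$-bases of the targets, we get
$$\det(\ell|_{\Pi_k})=\pm\prod_{|J|=k}e(\xi_J)^{-1}=\pm\prod_je(\xi_j)^{-b}=\pm\det(\ell|_{\Pi_1})^b.$$

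Since $\ell$ is injective and multiplicative, elements of $\Pi_1$ square to zero. Multiplication thus gives a map $m_k:\Lambda^k_{\mathcal R}\Pi_1\to\Pi_k$ of free modules of the same rank, and
$$\ell\circ m_k=\Lambda^k(\ell|_{\Pi_1}).$$
The right-hand side also has determinant $\det(\ell|_{\Pi_1})^b$. Hence $\det m_k=\pm1$, and $m_k$ is an isomorphism.

As $\mathcal E\wedge Z_k$ is free, forgetting the $\mathbb T$-action gives $MU_*Z_k=MU_*\otimes_{\mathcal R}\Pi_k$. The result follows. ∎

## 3.3 The Whole Tower

We use the nilpotence theorem [DHS] in the following form: a ring spectrum $R$ with $MU\wedge R\simeq0$ is zero.

*Proof of Theorem 1.2.3.* The module $E\wedge D_1$ is the cofibre of $(\rho_i):\bigvee_iM_i\to E$. For each $i$ we therefore have a filtered map $\operatorname{Kos}(\rho_i)\to E\wedge D$. It is the identity on $\operatorname{gr}_0$ and the inclusion of $\Sigma M_i$ on $\operatorname{gr}_1$. Multiplying these maps gives the map in the statement. On $\operatorname{gr}_k$ it is the multiplication map
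$$\psi_k:\bigvee_{j_1<\dots<j_k}\Sigma M_{j_1}\otimes_E\dots\otimes_E\Sigma M_{j_k}\longrightarrow E\wedge\operatorname{gr}_kD.$$
It suffices to prove that $\Phi^H\psi_k$ is an equivalence for every closed $H\leqslant G$.

The cofibre $\mathcal C$ of $\Phi^H\psi_k$ is a dualizable $\Phi^HE$-module. If $MU\wedge\mathcal C\simeq0$, then $MU$ also annihilates the endomorphism ring $\mathcal C\otimes_{\Phi^HE}\mathcal C^\vee$, and so $\mathcal C\simeq0$. We are thus reduced to proving that $MU\wedge\Phi^H\psi_k$ is an equivalence. Put $F:=MU\wedge\Phi^HE$, which we may assume to be nonzero.

By Lemma 3.1.1, the $F$-module $F\wedge\Phi^H\operatorname{gr}_1D$ is finitely generated and free. Its summands $M_i':=MU\wedge\Phi^H\Sigma M_i$ are invertible. They and their duals have finitely generated projective homotopy, so the Künneth isomorphism shows that each $\pi_*M_i'$ is an invertible $F_*$-module.

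Let $\kappa$ be the quotient of $F_*$ by a maximal homogeneous ideal. Each $\kappa\otimes_{F_*}\pi_*M_i'$ is one-dimensional, with generator $b_i$ say. The rank in Lemma 3.1.1 must therefore be $n$. Thus $V_0|_H$ is a sum of lines, and Proposition 3.2.1 applies.

The graded field $\kappa$ is either evenly graded or of characteristic two. In both cases $\kappa\otimes_{F_*}F_*\Phi^H\operatorname{gr}D$ is an ordinary exterior algebra over a commutative ring, and $b_1,\dots,b_n$ is a basis of its generating module. The ordered products of the $b_i$ therefore form a basis of the algebra.

We have shown that $\pi_*(MU\wedge\Phi^H\psi_k)$ is a map of finitely generated projective $F_*$-modules which becomes an isomorphism over every $\kappa$. A finitely generated graded module which vanishes over every $\kappa$ is zero. Apply this first to the cokernel, and then to the kernel, which is now a direct summand. The map is an isomorphism, as required. ∎

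**Corollary 3.3.1.** *Under the hypothesis of Theorem 1.2.3, $E\wedge D$ splits into its layers if and only if $F(\delta_1,E)$ is null as a map of $E$-modules.*

*Proof.* The latter condition says that every $\rho_i$ is null, which is necessary for a splitting. If it holds, each $\operatorname{Kos}(\rho_i)$ splits, and hence so does their tensor product. ∎

**Remark 3.3.2.** Besides $K$-theory, the theorem applies in the following cases.

- Let $E=F(EG_+,E_0)$, with $E_0$ a complex orientable commutative ring spectrum. The Thom isomorphism and the projective bundle theorem make the first layer free of rank $n$, for every $G$.
- For $E=MU_G$, the tower is Koszul of length $n$ if and only if $V_0$ is a sum of lines. In that case the fundamental classes of the manifolds $P(L_1\oplus\dots\oplus L_j)$ give a basis of the first layer, through the Thom isomorphism. The converse is the rank count in the proof above with $H=G$, since $MU\wedge\Phi^GMU_G\neq0$.
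- Let $G$ be finite abelian and let $E$ be the rational sphere. The Schubert cells of the first layer are $n$ virtual representation spheres, all of whose fixed point dimensions are odd. Their attaching maps therefore vanish rationally. Here the $M_i$ are invertible but need not be free.

# Chapter 4. The Equivariant K-Theory of the Tower

## 4.1 The Bottom of the Tower

By (3.1), the attaching map of the first layer is a map
$$\partial:(PV_0)^{-\operatorname{Hom}(T,V_1)}\longrightarrow S^0.$$
The Thom isomorphism, Poincaré duality and the projective bundle theorem [Se, §3] apply for every closed subgroup of $G$. They show that the source becomes a free $KU_G$-module of rank $n$, with
$$K_0^G\big((PV_0)^{-\operatorname{Hom}(T,V_1)}\big)\cong K_G^0(PV_0)=R(G)[z]/f_0,\qquad z=[T].$$
The link between $\partial$ and residues is due to Ullman. We include a proof of the form we need.

**Lemma 4.1.1.** *After rescaling this identification by a unit, $\partial_*h=\operatorname{Res}(hf_1/f_0)$.*

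*Proof.* By naturality we may take $G=U(V_0)\times U(V_1)$. Restriction to a maximal torus is injective on $R(G)$. Let $z_j$ and $w_l$ be the weights of $V_0$ and $V_1$.

On geometric fixed points for the maximal torus, $\partial$ is a map $\bigvee_{j=1}^nS^0\to S^0$, with one summand for each fixed line. The Weyl group permutes the summands transitively, so the $n$ degrees are equal. The cofibre is the $1$-skeleton described in Lemma 3.1.2, which is connected. Hence the common degree is $\pm1$. The localization formula now gives
$$\partial_*h=\pm\sum_jh(z_j)\frac{\prod_l(1-z_j/w_l)}{\prod_{i\neq j}(1-z_j/z_i)}=\pm\frac{\det V_0}{\det V_1}\sum_j\frac{h(z_j)f_1(z_j)}{z_jf_0'(z_j)}.$$
The factor $\pm z^{-1}\det V_0/\det V_1$ is a unit in $R(G)[z]/f_0$, and we absorb it into the identification. What remains is $\sum_jh(z_j)f_1(z_j)/f_0'(z_j)$. This is $\operatorname{Res}(hf_1/f_0)$ by Lagrange interpolation. ∎

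## 4.2 The Koszul Conjecture

A *Cartan subgroup* of $G$ is a topologically cyclic closed subgroup of finite index in its normalizer. We use three facts from [BtD, IV.4]. There are finitely many conjugacy classes of Cartan subgroups. Every element of $G$ lies in one. Every component of $G$ contains a topological generator of one.

*Proof of Theorem 1.2.4.* (1) The pairing $(h,h')\mapsto\operatorname{Res}(hh'/f_0)$ on $R(G)[z]/f_0$ is perfect, since its matrix on the monomials has ones on the antidiagonal and zeros above it. Let $b_1,\dots,b_n$ be the basis dual to $1,z,\dots,z^{n-1}$. Lemma 4.1.1 gives $\partial_*b_i=\rho_i$, and Theorem 1.2.3 gives the stated equivalence.

In particular, the ordered products of the $b_i$ form a basis for the homotopy of $KU_G\wedge\operatorname{gr}D$. This ring is graded commutative by Theorem 1.2.1, and it is torsion-free. It is therefore the exterior algebra on the odd classes $b_i$. The tensor decomposition identifies $d^1=(\delta_k\phi_{k-1})^*$ with the Koszul differential.

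(2) By (1) and Corollary 3.3.1, each of the first three conditions says that all the $\rho_i$ vanish. Division by a monic polynomial commutes with evaluating characters at an element $g$. Hence the $\rho_i$ vanish exactly when, for every $g$, the characteristic polynomial of $g$ on $V_0$ divides that on $V_1$. This holds exactly when there is an isometry $V_0\to V_1$ commuting with $g$.

In this case the $b_i$ lift to odd classes in $K_G^*(\mathcal L)$. By (1) and Theorem 1.2.1, their ordered cup products form a basis. Graded commutativity and torsion-freeness again show that the ring is exterior.

(3) If $V_0$ is a subrepresentation then $\mathcal L^G\neq\emptyset$, so the conditions hold. If $g$ generates $G$ topologically then $\mathcal L^g=\mathcal L^G$, so the converse holds.

Suppose that $G$ is not topologically cyclic. Let $\Gamma_1,\dots,\Gamma_t$ represent the conjugacy classes of Cartan subgroups. Each is proper, so $L^2(G/\Gamma_i)$ contains a nontrivial irreducible representation $V^{(i)}$. This has a nonzero $\Gamma_i$-fixed vector. Take $V_0=\mathbb C$ trivial and $V_1=\bigoplus_iV^{(i)}$. Every element of $G$ fixes a point of $\mathcal L=S(V_1)$, but $V_1^G=0$. ∎

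**Remark 4.2.1.** For $G=C_2\times C_2$ and $V_0=\mathbb C$, one may take $V_1$ to be the sum of the three nontrivial characters. Thus the "only if" part of [U1, Proposition 8.2.3] also needs correcting. Connectedness does not help, as $G=SU(2)$, $V_0=\mathbb C$ and $V_1=\operatorname{Sym}^2\mathbb C^2$ show. The divisibility condition which appears for disconnected groups in [U2, Theorem 3] is the exact $K$-theoretic obstruction for every group.

# Chapter 5. The Higher Differentials

## 5.1 Vanishing Results

Let $\mathbf K:=(KU_G)^G$. The fixed point functor is monoidal on modules built from finitely many free ones. By Theorem 1.2.4, our spectral sequence is therefore that of the Koszul tower on $\rho_1,\dots,\rho_n$ formed in $\mathbf K$-modules.

For abelian $G$ there is an equivalence of commutative ring spectra
$$\mathbf K\simeq KU\wedge S[\hat G].\tag{5.1}$$
Indeed, the characters form a strictly commutative group under tensor product, which gives a ring map $S[\hat G]\to\mathbf K$. Its $KU$-linear extension is an isomorphism on homotopy groups.

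*Proof of Theorem 1.2.5 (1) and (2).* Let $G$ be abelian. The $\rho_i$ lie in $\mathbb Z[\hat G]=\pi_0S[\hat G]$, so we can form their Koszul tower $Z$ over $S[\hat G]$. Its $k$th layer is a wedge of $k$-spheres. By (5.1), our spectral sequence is the Atiyah–Hirzebruch spectral sequence for $KU_*Z$.

Rationally, that spectral sequence degenerates at $E^2$. At $p$, the spectrum $KU_{(p)}$ is a wedge of shifts of the Adams summand, whose homotopy lies in degrees divisible by $2p-2$. This proves both claims for abelian groups.

For connected $G$, restriction in $K$-theory to a maximal torus has a natural stable retraction, given by holomorphic induction [At, §4]. The spectral sequence for $G$ is thus a retract of that for the torus. This proves (2).

For general $G$, let $\chi_i\in R(G)$ be the equivariant Euler characteristic of $G/\Gamma_i$, with the $\Gamma_i$ representing the classes of Cartan subgroups. The character of $\chi_i$ at $g$ is the Lefschetz number of $g$. It is therefore constant on components of $G$.

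At a generator of $\Gamma_j$, this character equals the Euler characteristic of $(G/\Gamma_i)^{\Gamma_j}$. That number is zero unless $\Gamma_j$ is subconjugate to $\Gamma_i$, and it is positive when $i=j$. By triangularity, some integer combination of the $\chi_i$ is a positive integer $m$.

Multiplication by $\chi_i$ is restriction to $\Gamma_i$ followed by transfer. Hence multiplication by $m$ on our spectral sequence factors through the spectral sequences of abelian groups. This proves (1). ∎

## 5.2 Building Differentials

We now show that every Atiyah–Hirzebruch spectral sequence for the $K$-homology of a finite complex occurs in some tower.

Let $\Theta$ be a flag simplicial complex on the vertices $1,\dots,n$, and suppose that it is not a cone. Let $\sigma$ range over the pairs of distinct vertices which are not edges. Thus a set of vertices is a face exactly when it contains no $\sigma$, and each vertex lies in some $\sigma$.

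Let $G$ be a torus whose character group has a basis consisting of $u$ and one character $t_\sigma$ for each $\sigma$. Put
$$V_0:=\bigoplus_{i=1}^nu^i,\qquad V_1:=\bigoplus_{i=1}^n\ \bigoplus_{\sigma\ni i}u^it_\sigma.$$
Then $\dim V_1\geqslant n$. Let $\mathcal S\subset R(G)$ be the multiplicative set generated by the elements $1-u^a$ and $1-u^at_\sigma$ with $0<|a|<n$. Put
$$\mathcal O:=\mathbb Z[u^{\pm1}]\big[(1-u^a)^{-1}:0<a<n\big].$$
This ring is faithfully flat over $\mathbb Z$.

**Proposition 5.2.1.** *After inverting $\mathcal S$, the spectral sequence of the tower has a direct summand isomorphic to the Atiyah–Hirzebruch spectral sequence for $\tilde K_*(\Sigma\Theta)$ tensored with $\mathcal O$.*

*Proof.* Apply Theorem 1.2.3 to $E=KU_G[\mathcal S^{-1}]$. The differences of the roots $u^i$ of $f_0$ are now units, so $\mathcal S^{-1}R(G)[z]/f_0$ has a basis of idempotents. By Lemma 4.1.1, the corresponding Koszul elements are $f_1(u^i)/f_0'(u^i)$. Up to units they are
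$$\prod_{\sigma\ni i}y_\sigma,\qquad y_\sigma:=1-t_\sigma.$$

Let $\mathbf O$ be the localization of $KU\wedge S[u^{\pm1}]$ with $\pi_0\mathbf O=\mathcal O$. Let $\mathbf B_\sigma$ be obtained from $\mathbf O\wedge S[t_\sigma^{\pm1}]$ by inverting the elements $1-u^at_\sigma$ with $0<|a|<n$. By (5.1), $E^G$ is the tensor product of the $\mathbf B_\sigma$ over $\mathbf O$.

A Koszul tower is the total cofibre of a cube, namely the external tensor product of its defining arrows. We index the cube contravariantly by subsets $J\subseteq\{1,\dots,n\}$. Filtration $k$ is then the total cofibre of the subcube obtained by replacing the entries with $|J|>k$ by zero.

The $i$th arrow is equivalent to the objectwise tensor product of the arrows $y_\sigma$ for $\sigma\ni i$. Regrouping the factors, our cube is
$$J\longmapsto\bigotimes_\sigma Q_\sigma(J\cap\sigma),$$
with the tensor product taken over $\mathbf O$. Here $Q_\sigma$ is the external square of the arrow $y_\sigma:\mathbf B_\sigma\to\mathbf B_\sigma$.

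Let $I_\sigma$ be the square with value $0$ at $\sigma$, with value $\mathbf O$ at the three proper subsets of $\sigma$, and with identity maps between the latter. We claim that $I_\sigma$ is a retract of $Q_\sigma$ as a square of $\mathbf O$-modules.

Write $\sigma=\{i,j\}$. A map $I_\sigma\to Q_\sigma$ is the same as a map from $\mathbf O$ to the pullback of
$$Q_\sigma(\{i\})\to Q_\sigma(\emptyset)\leftarrow Q_\sigma(\{j\}).$$
Choose one lifting the pair $(1,1)$. A map $Q_\sigma\to I_\sigma$ is the same as a map to $\mathbf O$ from the cofibre of $Q_\sigma(\sigma)\to Q_\sigma(\emptyset)$. This cofibre is $\mathbf B_\sigma/y_\sigma^2$, which is free over $\mathbf O$ on $1$ and $y_\sigma$. Choose the coefficient of $y_\sigma$. The composite $I_\sigma\to I_\sigma$ is the identity at $\emptyset$, and hence is an equivalence. This proves the claim.

Tensoring these retractions, we obtain as a retract the cube with value $\mathbf O$ at the faces of $\Theta$, including the empty face, and value zero elsewhere. Its filtered total cofibre is $\mathbf O\wedge\Sigma\Theta$ with the skeletal filtration, where the suspension has one $k$-cell for each face with $k$ vertices. The result follows because $\mathcal O$ is flat. ∎

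*Proof of Theorem 1.2.5 (3).* After suspension, every noncontractible finite spectrum is of the form $\Sigma\Theta$: triangulate it and take a barycentric subdivision. By Proposition 5.2.1 and faithful flatness, it suffices to find a finite spectrum with a nonzero $p$-local Atiyah–Hirzebruch differential of length $r=m(2p-2)+1$, for each $m\geqslant1$.

Let $Y=S/p$ for odd $p$, and let $Y=S/2\wedge C\eta$ for $p=2$. There is a self-map $v:\Sigma^{2p-2}Y\to Y$ inducing an isomorphism in $K$-theory ([Ad] for odd $p$, and [DM] for $p=2$). The integral homology of $Y$ is $\mathbb Z/p$ in degree $0$, together with $\mathbb Z/2$ in degree $2$ when $p=2$. The latter class is not spherical, because $Sq^2$ is nonzero on the bottom class.

Let $\iota:S^0\to Y$ be the bottom cell, and let $g\in K_0Y$ be its class. The map $v\iota$ is zero in homology, so $v_*g$ has Atiyah–Hirzebruch filtration zero. Thus $v_*g$ is a nonzero multiple of $g$, up to Bott periodicity. It follows that $g$ maps to zero in the $K$-homology of the cofibre of
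$$v^m\iota:S^{r-1}\longrightarrow Y.$$
The nonzero bottom homology class of this cofibre must therefore be hit by a differential. Differentials have odd length, and the only odd-dimensional homology of the cofibre lies in degree $r$. Hence $d^r$ hits this class, which has order $p$. ∎
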